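\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Knots from random braids are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Thurston called a link in $S^3$ ``universal'' if every closed, orientable 3-manifold is a branched cover of $S^3$ over it. It is a long-standing question whether all hyperbolic knots and links are universal, and the known universal knots come from special families and constructions. We show that the answer is yes for generic knots: for every $n\geq 3$, a knot obtained by closing a long random $n$-strand braid is universal with probability tending to $1$.
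\end{abstract}

\maketitle

\section{Introduction}

A link $L\subset S^3$ is \emph{universal} if every closed, connected, orientable 3-manifold is a cover of $S^3$ branched over $L$. Thurston \cite{Thu82} found the first example. Hilden, Lozano and Montesinos \cite{HLM85} then proved that the figure-eight knot is universal, as is every 2-bridge link other than a torus link. Iterated torus links are not universal, and it is not known whether every hyperbolic link is.

Stagner \cite{Sta21} met this question while constructing filling links, in the sense of Freedman and Krushkal \cite{FK21}, in 3-manifolds of rank 3. His proof needs one particular hyperbolic link to be universal, and he verified this by finding, with a computer, a figure-eight knot among its 42 components. Leininger and Wu \cite{LW25,LW26} have since produced filling links and filling knots in all closed, orientable 3-manifolds by other methods. The question about universality has remained. It is hardest for knots, which have no proper sublinks to appeal to. Beyond the 2-bridge case, the examples we know of are certain chain, pretzel and Montesinos links \cite{Uch91,Uch92,NR04}, and knots and links built for the purpose, as in \cite{HLM87,Rod20}.

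We prove that universality is the typical behavior of a knot. Let $\nu$ be a probability measure on the braid group $B_n$ whose support is finite and generates $B_n$ as a group. Call $\nu$ \emph{admissible} if it is symmetric or if the exponent sum has non-zero mean. Let $\beta_T=g_1\cdots g_T$, where the $g_i$ are independent with law $\nu$. The closure $\hat\beta_T$ is a knot with probability tending to $1/n$, unless every element of the support has odd exponent sum. In that case the probability tends to $2/n$ along $T\equiv n-1 \pmod 2$ and is zero for other $T$. Random closed braids are known to be hyperbolic \cite{Ma14,Ito15}.

\begin{thm}\label{thm:main}
Let $n\geq 3$ and let $\nu$ be admissible. The probability that $\hat\beta_T$ is a knot which is not universal tends to $0$ as $T\to\infty$.
\end{thm}

\begin{cor}
Let $n\geq3$. Among the words of length $T\equiv n-1\pmod 2$ in the Artin generators $\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ whose closure is a knot, the proportion whose closure is universal tends to $1$. The same holds among positive words.
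\end{cor}

The proof also gives explicit criteria. If $\beta\in B_n$ closes to a knot, the knot orders the strands of the pure braid $\beta^n$ cyclically. We call $\beta$ \emph{non-degenerate} if three consecutive strands of $\beta^n$ form a pseudo-Anosov braid.

\begin{thm}\label{thm:explicit}
Let $\beta\in B_n$, let $A$ be its braid axis, and let $\Delta^2$ be the full twist.
\begin{enumerate}
\item If a pure power of $\beta$ has a pseudo-Anosov subbraid on three strands, then $\hat\beta\cup A$ is universal.
\item If $\hat\beta$ is a knot and $\beta$ is non-degenerate, then the closure of $\Delta^{2l}\beta$ is universal for all but finitely many $l\in\ZZ$.
\end{enumerate}
\end{thm}

In particular, every hyperbolic link consisting of a closed 3-braid and its axis is universal. We do not settle the question for all hyperbolic links, and we obtain no rate of convergence in Theorem~\ref{thm:main}.

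As in \cite{Thu82,HLM85}, we look for a branched cover $S^3\to S^3$ in which the preimage of the knot contains a figure-eight knot. Ours is a composite of three kinds of covers. Section~2 treats a braid together with its axis, where one may branch over the axis. Section~3 shows that if the strands of a knot twist around each other quickly and evenly, then some cover turns one component of its preimage into a braid axis for several others. A symmetric random braid usually does not twist in this way. So in Section~4 we study a sequence of polynomial covers, each of which replaces the braids that lift to it by new braids. In Section~5 a second moment argument shows that, with high probability, one of the new braids twists evenly.

The covers of Section~4 come from the Lyashko--Looijenga map \cite{Loo74}, which Bode \cite{Bod19} has used to lift braids of critical values to other braids. Finding covers of a random manifold by equidistribution on a finite set is an idea of Dunfield and Thurston \cite{DT06}. The classification of finite simple groups enters once, through \cite{Gur83}.

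\section{Braids together with their axes}

\subsection{Notation and background}

A cover branched over $L$ is obtained from a connected finite cover of the exterior of $L$ by Dehn filling along the lifted meridional slopes. Branching index $1$ is allowed. Composing covers gives the following.

\begin{lem}\label{lem:compose}
If $p\colon S^3\to S^3$ is branched over $L$ and $p^{-1}(L)$ has a universal sublink, then $L$ is universal.
\end{lem}

Put $\e(t)=e^{2\pi i t}$. We write $S^3=(\RR/N\ZZ\times\CC)\cup A$, where the axis $A$ is the circle of directions at infinity. The circles $\RR/N\ZZ\times\{\zeta\}$ are meridians of $A$. Suppose $f_\tau$, for $\tau\in\RR/N\ZZ$, is a loop of monic polynomials whose critical values lie on a closed braid. Then
\begin{equation}\label{eq:poly}
(\tau,\zeta)\mapsto(\tau,f_\tau(\zeta))
\end{equation}
extends to a cover $S^3\to S^3$ branched over the closed braid alone, since the meridians of $A$ lift to meridians of $A$.

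A \emph{motion} is a finite set of piecewise smooth functions $\RR\to\CC$, called \emph{strands}, which take distinct values at each time and have a common integer period. The \emph{rate} $a(p,q)\in\QQ$ of two strands is the winding number of $p-q$ about $0$ per unit time. Each integer period $N$ determines a link $L_N$, consisting of a closed pure braid and its axis.

\begin{defn}
A motion is \emph{good} if all the links $L_N$ are universal.
\end{defn}

The link $L_{MN}$ is the preimage of $L_N$ under a cyclic cover branched over $A$. So it suffices to test the multiples of any one period. Thus goodness is unaffected by rescaling time by a positive rational number, and also by taking mirror images. A \emph{lift} of a motion is a set of strands in its preimage under a map \eqref{eq:poly}, with time possibly rescaled. By Lemma~\ref{lem:compose}, a motion with a good lift is good.

Let $E\subset\CC$ be finite, let $u$ be a loop of period $1$ in $\CC\setminus E$, and let $\kappa\in\QQ$. We write $[E,u,\kappa]$ for the motion with strands $\e(\kappa\tau)u(\tau)$ and $\e(\kappa\tau)b$ for $b\in E$. Let $R$ be a monic polynomial of degree $d$ with critical values in $E$, and let $u'$ be a closed lift of $u^r$ under $R$. Taking $f_\tau(\zeta)=\e(\kappa\tau)R(\e(-\kappa\tau/d)\zeta)$ shows that
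\begin{equation}\label{eq:lift}
[E',u',\kappa r/d]\ \text{ is a lift of }\ [E,u,\kappa]\quad\text{for every } E'\subset R^{-1}(E).
\end{equation}

Let $x,y$ be the standard generators of $\pi_1(\CC\setminus\{0,1\})$, encircling $0$ and $1$. If $E=\{0,1\}$ and $u$ represents the word $w$, we write $[w,\kappa]$. Its three rates are $\kappa$, $\kappa+w_x$ and $\kappa+w_y$, where $w_x,w_y$ are the exponent sums. After rescaling time, any motion of three strands is isotopic to one of this form, with any chosen pair of strands corresponding to $0$ and $1$. Its pure braids are pseudo-Anosov exactly when $w$ is not conjugate to a power of $x$, $y$ or $xy$.

\subsection{Three distinct rates}

\begin{lem}\label{lem:simplify}
If $w_x\neq0$, then $[w,\kappa]$ has a lift $[x^{\pm1}y^c,\kappa/|w_x|]$ of the form \eqref{eq:lift}, where the sign is that of $w_x$ and $c\leq w_y/|w_x|$.
\end{lem}

\begin{proof}
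Take $R(\zeta)=\zeta^d$ with $d=r|w_x|$ and $r$ large. The preimage of the wedge $x\vee y$ is a cycle of length $d$ around $0$, with a loop $y_j$ at each vertex which encircles a root of unity. A lift of $w^r$ is closed and winds once around the cycle. Its exponent sums $c_j$ in the loops $y_j$ add up to $rw_y$, so some $c_j\leq w_y/|w_x|$. Since $r$ is large, all visits to the $j$th vertex occur during one subpath that stays over a proper arc of the cycle. Keep only $0$ and the $j$th root of unity. The lift becomes conjugate to $x^{\pm1}y^{c_j}$.
\end{proof}

\begin{prop}\label{prop:rates}
A motion containing three strands whose three rates are distinct is good.
\end{prop}

\begin{proof}
We may discard the other strands. Let the rates be $a_1<a_2<a_3$.

\emph{The case $a_2=0$.} Each link $L_N$ is the period $1$ link of a motion $[w,0]$ with $w_x>0>w_y$. When $\kappa=0$, the period $1$ link of a lift \eqref{eq:lift} lies in the preimage of the period $1$ link below it. Lemma~\ref{lem:simplify} replaces $w$ by $xy^{-c}$ with $c\geq1$. Lifting by $\zeta^c+1$, and keeping the two points that the lifted loop encircles, replaces this by $xy^{-1}$. Finally let $R$ be a real monic cubic with critical values $0$ and $1$. The full preimages of $x$ and $y$ are the 3-braids $\sigma_2$ and $\sigma_1$. So the preimage of $(xy^{-1})^2$ is $(\sigma_2\sigma_1^{-1})^2$, whose closure is the figure-eight knot. This knot is universal \cite{HLM85}, and hence so is $L_N$.

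\emph{The case $a_2\neq0$.} Passing to the mirror image, assume $a_2>0$. Rescale time so that $1$ is a period, and write the motion as $[w,a_3]$ with $w_x=a_2-a_3$ and $w_y=a_1-a_3$. Then $w_y<w_x<0$ and $a_3>|w_x|$. Lemma~\ref{lem:simplify} gives a lift $[x^{-1}y^{-c},\kappa]$ with $c\geq2$ and $\kappa>1$.

Choose $r\geq2$ so that $d=\kappa r$ is an integer and $s=d-r-c+2$ is positive. Let $x$ act on $d$ letters as $(1\,\cdots\,r)(r+1\,\cdots\,r+s)$. Let $y$ act as a $c$-cycle on $r$, $r+1$ and the remaining $c-2$ letters. This action is transitive with total branching $d-1$, so it is the monodromy of a monic polynomial with critical values $0$ and $1$. As $y^c$ acts trivially, the lift of $(x^{-1}y^{-c})^r$ starting on sheet $1$ is closed. It winds $-1$ times about the preimage of $0$ belonging to $(1\,\cdots\,r)$, and $-c$ times about the preimage of $1$ on sheet $1$. Keep these two points. By \eqref{eq:lift} the new rates are $1$, $0$ and $1-c$, and the first case applies.
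\end{proof}

\subsection{Coincident rates}

\begin{lem}\label{lem:path}
A motion is good if it has four strands $p,q,u,v$ with
\[
a(p,q)=a(q,u)=a(u,v)=s,\qquad a(p,u)=a(p,v)=a(q,v)=t,\qquad s\neq t.
\]
\end{lem}

\begin{proof}
Suppose it is not good. Translate so that $p=0$, and lift by $\zeta^m$. Let $q_i,u_j,v_k$ be the $m$th roots of $q,u,v$. By Proposition~\ref{prop:rates}, no three of the lifted strands have distinct rates.

We have $a(0,q_i)=s/m$ and $a(0,u_j)=a(0,v_k)=t/m$. So all the rates $a(q_i,u_j)$ and $a(q_i,v_k)$ lie in $\{s/m,t/m\}$. The identity $\prod_j(q_i-u_j)=q-u$ gives $\sum_ja(q_i,u_j)=s$, whence every $a(q_i,u_j)$ equals $s/m$. Likewise every $a(q_i,v_k)$ equals $t/m$. It follows that $a(u_j,v_k)\in\{s/m,t/m\}$, and summing over $k$ shows that $a(u_j,v_k)=s/m$ for all $j,k$.

On the other hand $\arg(u/v)$ is bounded, because $a(0,u)=a(0,v)$. So for large $m$ some ratio $u_j/v_k$ stays in the left half-plane. Then $a(u_j,v_k)=a(0,v_k)=t/m$, a contradiction.
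\end{proof}

Call a loop in $\CC\setminus E$ \emph{peripheral} if it is freely homotopic to a multiple, possibly zero, of a small circle about one point of $E$.

\begin{lem}\label{lem:magnus}
If $u$ is not peripheral and has non-zero winding number about at most one point of $E$, then $[E,u,\kappa]$ is good.
\end{lem}

\begin{proof}
We use Magnus rewriting. Suppose $[E,u,\kappa]$ is a counterexample. A closed lift $u'$ of $u$ under $R$ as in \eqref{eq:lift} is not peripheral in $\CC\setminus R^{-1}(E)$, and by Proposition~\ref{prop:rates} its non-zero winding numbers about points of $R^{-1}(E)$ are all equal. If $b\in E$ is not a critical value, the winding numbers of $u'$ about the preimages of $b$ add up to that of $u$ about $b$.

If $u$ winds $c\neq0$ times about $b$, lift by $\zeta^{|c|}+b$. The lift is closed, winds $\pm1$ times about $0$, and by the above has no other non-zero winding number. So there is a counterexample with all winding numbers in $\{0,\pm1\}$. Among these choose one, together with a free basis of $\pi_1(\CC\setminus E)$ consisting of a meridian of each point, so that the cyclically reduced word $u$ is as short as possible.

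At least two basis elements occur in $u$, so one that occurs, say the meridian $g$ of $b$, has exponent sum zero. Lift by $\zeta^m+b$ with $m$ large. The cover has a basis of meridians consisting of $g^m$ and the elements $g^jhg^{-j}$, where $-m/2<j\leq m/2$ and $h\neq g$ is in the old basis. The lift of $u$ is closed, and it is shorter in this basis, since the letters $g^{\pm1}$ disappear. Its winding numbers add up to $0$ or $\pm1$ and the non-zero ones are equal. So at most one is non-zero, and it is then $\pm1$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(1)]
It suffices to show that the motion of the three strands is good. If its rates are distinct, apply Proposition~\ref{prop:rates}. Otherwise write it as $[w,\kappa]$ with $w_x=0$ and apply Lemma~\ref{lem:magnus}.
\end{proof}

\section{Evenly twisted knots}

Let $n\geq3$. A closed $n$-braid which is a knot has the form
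\[
K=\{(\tau\bmod 1,\,z(\tau))\}\subset\RR/\ZZ\times\CC,
\]
where $z\colon\RR\to\CC$ has period $n$ and $z(\tau),\dots,z(\tau+n-1)$ are distinct. Let $2\pi\theta(\tau)$ be a continuous argument of $z(\tau+1)-z(\tau)$, and put
\[
\phi(\tau)=\theta(\tau)-\theta(\tau-1).
\]
Thus $\phi$ counts the turns that two consecutive strands make about each other in one unit of time.

\begin{defn}
The parametrized knot $K$ is \emph{evenly twisted} if $\min\phi\geq n^2$ and $\max\phi\leq(1+\frac1n)\min\phi$.
\end{defn}

The goal of this section is the following criterion.

\begin{thm}\label{thm:even}
An evenly twisted knot whose braid is non-degenerate is universal.
\end{thm}

Multiplying $z(\tau)$ by $\e(l\tau)$ inserts $l$ full twists and adds $l$ to $\phi$, and it preserves non-degeneracy. So Theorem~\ref{thm:even}, applied to $\beta$ and its mirror image, implies Theorem~\ref{thm:explicit}(2).

\subsection{A cover by the 3-sphere}

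Assume $K$ is evenly twisted and let $\lambda=\min\phi$. The number $c=\theta(\tau+n)-\theta(\tau)$ is an integer independent of $\tau$, and $c\geq n\lambda$. Hence
\[
\Big\lfloor\frac{c}{n-1}\Big\rfloor>\lambda+\frac{\lambda}{n-1}-1\geq\lambda+\frac\lambda n\geq\max\phi.
\]
So we can choose integers $m_j>\max\phi$, for $j\in\ZZ/(n-1)$, with $\sum m_j=c$.

For each $j$ take four copies $H_j^+,H_j^-,S_j^+,S_j^-$ of $[0,1]\times[0,\infty)\times\RR/n\ZZ$, with coordinates $(s,r,\tau)$. In $S_j^\pm$ collapse each segment $[0,1]\times\{0\}\times\{\tau\}$ to a point. Map these pieces to $\RR/\ZZ\times\CC$ with first coordinate $\tau\bmod1$ and second coordinate
\begin{align*}
H_j^\pm&:\quad (1-s)z(\tau)+sz(\tau+1)+r\,\e\big(\theta(\tau)\pm\tfrac14\big),\\
S_j^-&:\quad z(\tau)+r\,\e\big(\theta(\tau-1)-\tfrac14+s\phi(\tau)\big),\\
S_j^+&:\quad z(\tau)+r\,\e\big(\theta(\tau)+\tfrac14+s(m_j-\phi(\tau))\big).
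\end{align*}
At each time, $H_j^\pm$ are the half-strips on the two sides of the chord from $z(\tau)$ to $z(\tau+1)$. The pieces $S_j^\pm$ are immersed sectors with apex $z(\tau)$, and their angles are positive because $0<\phi<m_j$. Form a space $M^\circ$ by the identifications
\begin{gather*}
H_j^+(s,0,\tau)\sim H_j^-(s,0,\tau),\\
S_j^-(1,r,\tau)\sim H_j^-(0,r,\tau),\qquad H_j^-(1,r,\tau)\sim S_j^-(0,r,\tau+1),\\
H_j^+(0,r,\tau)\sim S_j^+(0,r,\tau),\qquad S_j^+(1,r,\tau)\sim H_{j+1}^+(1,r,\tau-1).
\end{gather*}
Identified points have the same image, so we obtain a proper map $p\colon M^\circ\to\RR/\ZZ\times\CC$. Translation in $\tau$ defines an action of the circle $\RR/n\ZZ$ on $M^\circ$.

\begin{prop}\label{prop:hopf}
The map $p$ extends to a cover $S^3\to S^3$ branched over $K$, and the circle action extends to the Hopf action. The apexes of the sectors form a single fiber $J$, which maps homeomorphically onto $K$.
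\end{prop}

\begin{proof}
The two pieces meeting along any face map locally to opposite sides of that face. So $p$ is a local homeomorphism away from the apexes. Going counterclockwise around an apex over $z(\tau)$, one crosses
\[
\dots,\ S_j^-,\ H_j^-,\ H_j^+,\ S_j^+,\ H_{j+1}^+,\ H_{j+1}^-,\ S_{j+1}^-,\ \dots
\]
and closes up after one pass through the indices $j$. Thus all the apexes form one circle $J$, parametrized by $\tau\in\RR/n\ZZ$, and $p$ has standard branching along $J$, of index $\sum(m_j+1)$. Hence $p$ is a finite cover of $S^3\setminus A$ branched over $K$.

The circle action makes $M^\circ$ a principal bundle over a connected oriented surface. This surface consists of one vertex, $n-1$ edges coming from the chords, and $n$ once-punctured disks. There is one disk for each $H_j^-\cup S_j^-$, and one for the union of all the $H_j^+$ and $S_j^+$. So the surface is a sphere with $n$ punctures.

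Fix a large $r$ and travel once around a puncture, in the direction in which the rays turn counterclockwise, keeping $\tau$ constant within each piece. Starting at $H_j^-(0,r,\tau)$, we arrive at $H_j^-(0,r,\tau+1)$, and the ray makes $\phi(\tau+1)=\theta(\tau+1)-\theta(\tau)$ turns. Starting at $H_1^+(1,r,\tau)$, we arrive at $H_1^+(1,r,\tau-n+1)=H_1^+(1,r,\tau+1)$, and the number of turns is
\[
\sum_{j=1}^{n-1}\big(m_j-\phi(\tau-j+1)\big)=c-\theta(\tau)+\theta(\tau-n+1)=\theta(\tau+1)-\theta(\tau).
\]
In either case, close up the path by flowing back from $\tau+1$ to $\tau$. This undoes the turning. The resulting loop is homotopic to a section of the bundle around the puncture, and its image is homotopic, near $A$, to a meridian of $A$.

Filling along these $n$ loops therefore gives a closed manifold $M$ which covers $S^3$ with no branching over $A$, and which is a principal circle bundle over $S^2$. In $H_1(M^\circ)$ the sum of the $n$ loops is a multiple of the fiber, and this multiple is the Euler number up to sign. The class of $p^*d\tau$ takes the value $n$ on the fiber and $-1$ on each loop. So the Euler number is $\pm1$, and $M$ is $S^3$ with a Hopf action.
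\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}

Let $\Omega=\{\zeta\in\CC:-\lambda<\re\zeta<-1\}$. The map
\[
(\zeta,\tau)\mapsto\big(\tau\bmod 1,\ z(\tau)+\e(\zeta)\,(z(\tau+1)-z(\tau))\big)
\]
lifts to a parametrization of the interior of $S_1^-$ by the set where $-\phi(\tau)-\frac14<\re\zeta<-\frac14$. This set contains $\Omega\times\RR/n\ZZ$. The interior of $S_1^-$ is a union of Hopf fibers over an open disk, and it misses the fiber $J$. So a motion of period $n$ in $\Omega$ gives a closed braid in $M=S^3$ with axis $J$, which is the braid of the motion up to full twists and mirror image. The hypotheses of Proposition~\ref{prop:rates} and Lemmas~\ref{lem:path} and~\ref{lem:magnus} are unaffected by these changes. By Lemma~\ref{lem:compose}, it suffices to find a motion in $\Omega$ which lies over $K$ and satisfies one of them.

The constant strands $j\in E=\Omega\cap\ZZ$ lie over $z(\tau+1)$. The loop
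\[
u(\tau)=\frac{z(\tau-1)-z(\tau)}{z(\tau+1)-z(\tau)},\qquad\tau\in\RR/n\ZZ,
\]
has argument $2\pi(\frac12-\phi(\tau))$. So $u=\e(\tilde u)$ for a closed loop $\tilde u$ in $\CC\setminus\ZZ$ whose real part varies by at most $\lambda/3$. Choose $\tilde u$ with $-\lambda<\min\re\tilde u\leq-\lambda+1$. As $\lambda\geq9$, the strands $\tilde u+i$, for integers $0\leq i\leq\lambda/3$, stay in $\Omega$. They lie over $z(\tau-1)$. Let $\ell_j$ be the winding number of $\tilde u$ about $j\in\ZZ$. It vanishes unless $j$ is a value of $\re\tilde u$. There are three possibilities.

\emph{Two of the $\ell_j$ are distinct and non-zero.} Proposition~\ref{prop:rates} applies to these two points and $\tilde u$.

\emph{At least two of the $\ell_j$ are non-zero, and all the non-zero ones are equal.} Let $j_0$ and $j_1$ be the least and greatest indices with $\ell_j\neq0$, and put $i=j_1-j_0\leq\lambda/3$. Lemma~\ref{lem:path} applies to the strands $j_0,\ \tilde u,\ j_1,\ \tilde u+i$, in this order.

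\emph{At most one $\ell_j$ is non-zero.} If $\tilde u$ were peripheral in $\CC\setminus E$, it would be so in $\Omega\setminus E$, and $u$ would be conjugate to a power of $y$. This is excluded by non-degeneracy, so Lemma~\ref{lem:magnus} applies. \qed

\section{Polynomials with $n$ critical points}

In this section $n\geq3$ is fixed and $d=nk+1$ is a prime, so $d\geq5$. The constants in our estimates do not depend on $d$.

\subsection{Lifting braids}

Let $V$ be the quotient of $\CC^n$ by the diagonal line. Let $D_{ij}\subset V$ be the hyperplane where coordinates $i$ and $j$ agree, and let $V^\circ$ be the complement of these hyperplanes. For $z\in\CC^n$ let $f_z$ be a monic polynomial of degree $d$ with $f_z'(\zeta)=d\prod_i(\zeta-z_i)^k$. Sending $z$ to its critical values $v_i=f_z(z_i)$ defines an $S_n$-equivariant polynomial map
\[
F\colon V\to V,
\]
homogeneous of degree $d$.

\begin{lem}\label{lem:LL}
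The map $F$ is finite of degree $d^{n-1}$ and restricts to a connected covering of $V^\circ$. A point of $D_{ij}$ on no other hyperplane has $d^{n-2}$ preimages in $D_{ij}$, near each of which $F$ has the form $(t,w)\mapsto(t^{2k+1},w)$ with $D_{ij}=\{t=0\}$. Its other preimages lie in $V^\circ$, and $F$ is locally invertible there.
\end{lem}

\begin{proof}
A polynomial with only one critical value has only one critical point. So $F^{-1}(0)=\{0\}$, and by B\'ezout's theorem $F$ is finite of degree $d^{n-1}$. For the same reason $F\colon D_{ij}\to D_{ij}$ has degree $d^{n-2}$. The difference $v_i-v_j=\int_{z_j}^{z_i}f_z'$ vanishes to order exactly $2k+1$ along $D_{ij}$, away from the other hyperplanes. So the Jacobian is divisible by $\prod_{i<j}(z_i-z_j)^{2k}$. Its degree is $(n-1)(d-1)=2k\binom n2$, so it is a non-zero constant times this product. The local statements follow. Finally $F^{-1}(V^\circ)$ is Zariski open in $V$, and so is connected.
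\end{proof}

Identify $B_n$ with $\pi_1(V^\circ/S_n)$, based at $\{1,\dots,n\}$, and let $P_n$ be the pure braid group. Let $Y_0\subset V^\circ$ be the set of $n!$ orderings of the base configuration, and put
\[
Y_d=F^{-1}(Y_0),\qquad X_d=Y_d/S_n.
\]
Path lifting gives right actions of $B_n$ on these sets, and $Y_d=Y_0\times X_d$. By Lemma~\ref{lem:LL}, $|X_d|=d^{n-1}$ and $P_n$ is transitive on $X_d$.

If $\beta$ fixes $\xi\in X_d$, then the lifted path of critical points is a braid $\psi_\xi(\beta)$. We number each critical point of $\xi$ by its critical value, and join $\xi$ to the base configuration by a path respecting the numbering. Then $\psi_\xi$ is a homomorphism from the stabilizer of $\xi$ to $B_n$ which preserves permutations. It maps the stabilizer in $P_n$ onto $P_n$, because the inclusion of the Zariski open set $F^{-1}(V^\circ)$ in $V^\circ$ is surjective on $\pi_1$. Applying Lemma~\ref{lem:compose} to the cover \eqref{eq:poly} gives the following.

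\begin{lem}\label{lem:psi}
If $\xi\beta=\xi$ and the closure of $\psi_\xi(\beta)$ is universal, then $\hat\beta$ is universal.
\end{lem}

\subsection{Orbits on pairs}

\begin{prop}\label{prop:orbits}
The group $P_n$ has at most $2^nn!\,d$ orbits on $X_d\times X_d$.
\end{prop}

\begin{proof}
The group $\mu_d$ of $d$th roots of unity acts freely on $X_d$ by scalars, and $\Delta^2$ acts as a generator of $\mu_d$. Put $\bar X=X_d/\mu_d$, a set of size $d^{n-2}$.

We first show that $B_n$ is primitive on $\bar X$. Take a $B_n$-invariant equivalence relation on $X_d$ with more than one class. It suffices to show that each class lies in a $\mu_d$-orbit. Transport the relation to all fibers of $F$ over $V^\circ$.

Let $v\in V^\circ$ be close to a point of $D_{ij}$ on no other hyperplane. Call $z\in F^{-1}(v)$ \emph{ramified} if it is close to $D_{ij}$. By Lemma~\ref{lem:LL}, these are exactly the points moved by a small meridian of $D_{ij}$. The meridians are conjugate in $B_n$ and generate the transitive group $P_n$, so each of them moves some class. That class consists of ramified points. Whether the class of a ramified point consists of ramified points is a locally constant condition on the nearby point of $D_{ij}$, which ranges over a connected Zariski open subset of $D_{ij}$. Hence every point equivalent to a ramified point is ramified.

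For equivalent points $z,z'\in F^{-1}(v)$ put $\rho_{ij}=(z_i'-z_j')/(z_i-z_j)$. At a ramified point, $|z_i-z_j|$ is comparable to $|v_i-v_j|^{1/(2k+1)}$. So $\rho_{ij}$ stays bounded as $v$ approaches a point lying on only one hyperplane. The elementary symmetric functions of the values of $\rho_{ij}$, taken over all equivalent pairs above $v$, therefore extend holomorphically to $V$. They are invariant under scaling, so they are constant. Thus $\rho_{ij}$ is locally constant. Now the identity
\[
\rho_{ij}(z_i-z_j)+\rho_{jl}(z_j-z_l)+\rho_{li}(z_l-z_i)=0
\]
holds for an open set of $z$, which forces all the $\rho_{ij}$ to equal one number $\rho$. So $z'=\rho z$, and $F(z')=F(z)$ gives $\rho\in\mu_d$. This proves primitivity.

By the O'Nan--Scott theorem \cite{LPS88}, a primitive group of degree $d^{n-2}$ is either a group of affine transformations over $\mathbb F_d$, or has socle $G^s$ acting coordinatewise on a set $Z^s$, where $G$ is a non-abelian simple group transitive on $Z$. The braid $\sigma_1^2$ acts non-trivially on $\bar X$, since its conjugates generate $P_n$. By Lemma~\ref{lem:LL} it fixes a proportion $1-(2k+1)/d\geq\frac14$ of $X_d$, and hence at least a quarter of $\bar X$. A non-trivial affine transformation fixes a proportion at most $1/d\leq\frac15$. So the action is not affine.

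Guralnick \cite{Gur83} proved that a transitive action of a non-abelian simple group on a set of prime power size $>1$ is 2-transitive, with one exception of size $27$. So $G$ is 2-transitive on $Z$, and $B_n$ has at most $2^s\leq2^n$ orbits on $\bar X\times\bar X$. At most $d$ orbits on $X_d\times X_d$ lie over each of these, because $\Delta^2$ generates the diagonal of $\mu_d\times\mu_d$. Passing to $P_n$ multiplies the number of orbits by at most $n!$.
\end{proof}

\subsection{Winding of the critical points}

For $\eta\in Y_d$ and $g\in B_n$, let $\Theta_d(\eta,g)\in\RR^{\binom n2}$ record the total changes of $\frac1{2\pi}\arg(z_i-z_j)$ along the lift of $g$ starting at $\eta$. This is a \emph{cocycle}, meaning that $\Theta_d(\eta,gg')=\Theta_d(\eta,g)+\Theta_d(\eta g,g')$. A \emph{coboundary} is a cocycle of the form $h(\eta g)-h(\eta)$. Define $\Theta_0$ on $Y_0\times B_n$ in the same way, using the points $v_i$, and put
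\[
N_d(\eta,g)=d\,\Theta_d(\eta,g)-\Theta_0(F(\eta),g).
\]
Let $\delta_{ij}$ be the standard basis vectors of $\RR^{\binom n2}$.

\begin{prop}\label{prop:cocycle}
The cocycle $N_d$ has the following properties.
\begin{enumerate}
\item For each $g$, the average of $N_d(\cdot,g)$ over each fiber of $Y_d\to Y_0$ is zero.
\item For each pair $i<j$, a proportion at least $1/(4n^2)$ of the points $\eta\in Y_d$ satisfy $\eta\sigma_1^2=\eta$ and $N_d(\eta,\sigma_1^2)=-\delta_{ij}$.
\item After adding a coboundary, all coordinates of $N_d(\eta,\sigma_s^{\pm1})$ are at most $6n$ in absolute value.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The product of $z_i-z_j$ over $z\in F^{-1}(v)$ is a homogeneous polynomial in $v$ of degree $d^{n-2}$ which vanishes only on $D_{ij}$. So it is a constant times $(v_i-v_j)^{d^{n-2}}$. Take arguments and divide by $d^{n-1}$.

(2) Fix an ordering in which $v_i$ and $v_j$ are the two leftmost points. Represent $\sigma_1^2$ by a path to a point near $D_{ij}$, a small meridian, and the reverse path. By Lemma~\ref{lem:LL}, at least a quarter of its lifts are loops which are null-homotopic in $V^\circ$. For these $\Theta_d=0$, while $\Theta_0=\delta_{ij}$.

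(3) Normalize by $\sum z_i=0$. The vertical ray going up from $v_i$ has $k+1$ lifts under $f_z$ that start at $z_i$. Call them the \emph{legs} of $z_i$. They tend to infinity in distinct directions, taken from a fixed set of $d$ directions. Cut them off at a circle $|\zeta|=R$ so large that each leg crosses it once.

Let $\eta\in Y_d$, so that legs of different critical points are disjoint. Given a leg of $z_i$ and a leg of $z_j$, slide points $p$ and $q$ along them from $z_i$ and $z_j$ to the circle. Let $\omega$ be the change in $\frac1{2\pi}\arg(p-q)$. It does not depend on the order of sliding. When $q$ is on the circle and $p$ is elsewhere in the disk, $\arg(p-q)$ stays in an interval of length $\pi$. So changing one leg changes $\omega$ by at most $\frac12$, and any two values of $\omega$ differ by at most $1$. Let $h_{ij}(\eta)$ be the average of $\omega$ over all $(k+1)^2$ pairs of legs.

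Represent $g=\sigma_s^{\pm1}$ by a half turn of two adjacent critical values about their midpoint. No ray contains a second critical value, except at the one moment when some $v_a$ is directly above some $v_b$. At that moment at most one leg of $z_b$ runs into $z_a$, since two would form a closed curve on which $\re f_z$ is constant. All other legs vary continuously, keep their directions at infinity, and stay disjoint if they belong to different critical points.

Call a pair of legs of $z_i$ and $z_j$ \emph{regular} if both vary continuously and their directions differ. All but a proportion $2/(k+1)$ of the pairs are regular. For a regular pair,
\[
\Theta_d(\eta,g)_{ij}+\omega_{\mathrm{final}}-\omega_{\mathrm{initial}}
\]
is the number of turns made by the chord joining the ends of the two legs. This tends to $0$ as $R\to\infty$. At either end of the path, the average of $\omega$ over regular pairs is within $2/(k+1)$ of $h_{ij}$. Since $Y_d$ is finite, for large $R$ we obtain
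\[
\big|\Theta_d(\eta,g)_{ij}+h_{ij}(\eta g)-h_{ij}(\eta)\big|\leq\frac5{k+1}\leq\frac{5n}d
\]
for all $\eta$, $s$, $i$ and $j$. The coordinates of $\Theta_0(\cdot,g)$ are at most $\frac12$ in absolute value, and (3) follows.
\end{proof}

\section{Random braids}

Fix $n\geq3$, an admissible measure $\nu$, and an $n$-cycle $\pi$. We condition throughout on $\beta_T$ having permutation $\pi$, and let $T\to\infty$ through the values for which this is possible. The probability of this event tends to $1/n!$ or $2/n!$.

\subsection{Non-degeneracy}

\begin{lem}\label{lem:nondeg}
Let $\Gamma<B_n$ have finite index, and let $\psi\colon\Gamma\to B_n$ be a homomorphism which preserves permutations and maps $\Gamma\cap P_n$ onto $P_n$. The probability that $\beta_T\in\Gamma$ and $\psi(\beta_T)$ is degenerate tends to $0$.
\end{lem}

\begin{proof}
Number the strands by $\ZZ/n$ so that $\pi$ is $i\mapsto i+1$. The ratio $(z_{-1}-z_0)/(z_1-z_0)$ defines a homomorphism $w\colon P_n\to\langle x,y\rangle$. Fix a prime $p>3$. Map $\langle x,y\rangle$ to $\mathbb F_p^{\,\ZZ/p}\rtimes\ZZ/p$ by sending $x$ to the shift and $y$ to a coordinate vector, and let $q$ be the composite with $w$. If $\beta$ has permutation $\pi$, then $w(\beta^n)$ has exponent sum zero in $x$, so $\ell(\beta)=q(\beta^n)$ is a vector in $\mathbb F_p^{\,\ZZ/p}$. If $\beta$ is degenerate, then $w(\beta^n)$ is conjugate to a power of $y$, and $\ell(\beta)$ has at most one non-zero coordinate.

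Let $b'$ and $b''$ be pure braids whose only non-zero linking number is $1$, between strands $0,1$ and strands $0,-1$ respectively. Put $b=[b',b'']$. Every $q(\beta^ib\beta^{-i})$ is a vector, so
\[
\ell(b^t\beta)=\ell(\beta)+t\alpha,\qquad\text{where }\alpha=\sum_{i=0}^{n-1}q(\beta^ib\beta^{-i}).
\]
For a commutator $[w',w'']$ in $\langle x,y\rangle$, the image vector $(c_j)$ satisfies $\sum c_j=0$ and, with a fixed sign convention, $\sum jc_j=w'_xw''_y-w'_yw''_x$. A unit of linking between strands $0,1$, strands $0,-1$, or strands $1,-1$ contributes $(-1,-1)$, $(1,0)$, or $(0,1)$ to $(w_x,w_y)$. Other pairs contribute nothing, and conjugation by $\beta$ shifts the strand numbers. So the term $i=0$ has determinant $1$. The other terms have determinant $0$ if $n\geq4$, and $1$ if $n=3$. Thus $\sum j\alpha_j\neq0$ and $\sum\alpha_j=0$, so $\alpha$ has at least two non-zero coordinates. Hence $\ell(b^t\beta)$ has two non-zero coordinates for all but at most two values $0\leq t<p$.

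Let $\mathcal E$ be the set of $g\in\Gamma$ with permutation $\pi$ for which $\ell(\psi(g))$ has at most one non-zero coordinate. It is a union of cosets of the normal core $\Lambda$ in $B_n$ of the kernel of $q\psi|_{\Gamma\cap P_n}$, and $\Lambda$ has finite index. Choose a commutator $\tilde b$ of elements of $\Gamma\cap P_n$ with $\psi(\tilde b)=b$. No braid lies in more than two of the sets $\tilde b^{-t}\mathcal E$ with $0\leq t<p$. The walk on the finite group $B_n/\Lambda$ becomes uniform on cosets of a normal subgroup with cyclic quotient, and this subgroup contains $\tilde b$. So the probabilities of these $p$ sets differ by $o(1)$, and $\limsup\PP(\beta_T\in\mathcal E)\leq2/p$. Now let $p\to\infty$.
\end{proof}

\subsection{Winding paths}

The \emph{winding path} of a braid parametrized by $[0,1]$ is the path in $\RR^{\binom n2}$ which records the changes of $\frac1{2\pi}\arg(z_i-z_j)$ up to time $t$. Let $U$ be the open set, in the uniform topology, of continuous paths $\gamma$ starting at $0$ with $|\gamma_{ij}(t)-t|<1/(7n)$ for all $i,j,t$.

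\begin{lem}\label{lem:U}
If a braid closes to a knot and its winding path lies in $\lambda U$ with $\lambda\geq2n^2$, then the knot is evenly twisted.
\end{lem}

\begin{proof}
For $j\in\ZZ$, the function $\theta_j(t)=\theta(j+t)-\theta(j)$ on $[0,1]$ is a coordinate of the winding path. We have $\phi(j+1+t)=\theta_j(1)-\theta_j(t)+\theta_{j+1}(t)$. Hence $|\phi-\lambda|<3\lambda/(7n)$, and $(7n+3)/(7n-3)\leq1+1/n$ for $n\geq3$.
\end{proof}

Fix a piecewise smooth loop representing each element of the support of $\nu$, and parametrize $\beta_T$ by $[0,1]$, giving each step time $1/T$. Fix an ordering $o\in Y_0$. For $\xi\in X_d$, let $\gamma^T_{d,\xi}$ be the winding path of the lift of $\beta_T$ starting at $(o,\xi)$, multiplied by $d/\sqrt T$.

\begin{prop}\label{prop:limit}
Suppose $\nu$ is symmetric. Let $\mathcal D$ be a finite set of primes congruent to $1$ modulo $n$, and let $G$ be the finite group by which $B_n$ acts on $\bigsqcup_{d\in\mathcal D}Y_d$. The image of $\beta_T$ in $G$ and the paths $\gamma^T_{d,\xi}$ converge jointly in law to an element $g$ and paths $W_0+W_{d,\xi}$, with the following properties.
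\begin{enumerate}
\item The element $g$ is uniform among the elements of $G$ with permutation $\pi$, and is independent of the paths.
\item The paths $W_0$ and $W_{d,\xi}$ are Brownian motions. The law of $W_0$ does not depend on $\mathcal D$. The covariance $\Sigma_d$ of $W_{d,\xi}$ depends only on $d$, and $C^{-1}I\leq\Sigma_d\leq CI$ for some $C=C(n,\nu)$.
\item For $d\neq d'$ and any $\xi,\xi'$, the three paths $W_0$, $W_{d,\xi}$, $W_{d',\xi'}$ are independent.
\end{enumerate}
\end{prop}

\begin{proof}
Give real cocycles on a finite $B_n$-set the $L^2$ inner product for the product of the uniform measure and $\nu$. Since $\nu$ is symmetric, a cocycle $H$ is orthogonal to all coboundaries exactly when $\sum_s\nu(s)H(\eta,s)=0$ for all $\eta$. In that case $H(\eta,\beta_T)$ is a martingale for the unconditioned walk. Let $H_0$ and $H_d$ be the projections of $\Theta_0$ and $N_d$, coordinate by coordinate, to the orthogonal complement of the coboundaries. By Proposition~\ref{prop:cocycle}(1), the average of $H_d$ over $X_d$ is a coboundary on $Y_0$. It is also orthogonal to the coboundaries, so it vanishes.

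Put $\Sigma_d=\EE[H_dH_d^{\mathsf T}]$. Projection does not increase norms, so Proposition~\ref{prop:cocycle}(3) gives $\Sigma_d\leq CI$. For the lower bound, let $a$ be a unit vector, and choose a pair with $|a_{ij}|\geq1/n$. Write $\sigma_1^2=s_1\cdots s_m$ with each $s_l$ in the support of $\nu$. Coboundaries vanish on loops, so each $\eta$ from Proposition~\ref{prop:cocycle}(2) satisfies
\[
\frac1{n^2}\leq\big(a\cdot H_d(\eta,\sigma_1^2)\big)^2\leq m\sum_{l=1}^m\big(a\cdot H_d(\eta s_1\cdots s_{l-1},s_l)\big)^2.
\]
Averaging over $Y_d$ gives $a^{\mathsf T}\Sigma_d\,a\geq\min_l\nu(s_l)/(4n^4m^2)$.

The martingales $H_0(o,\beta_T)$ and $H_d((o,\xi),\beta_T)$ are additive functionals, with bounded increments, of the irreducible walk on $G$. By the ergodic theorem and the martingale functional central limit theorem \cite[Theorem~7.1.4]{EK86}, their rescalings converge jointly to a Brownian motion $(W_0,(W_{d,\xi}))$, whose covariance is the stationary covariance of the increments. The paths $\gamma^T_{d,\xi}$ differ from the sums of these rescaled martingales by $O(T^{-1/2})$, so they converge to $W_0+W_{d,\xi}$. As $B_n$ is transitive on $Y_d$, the covariance of $W_{d,\xi}$ is $\Sigma_d$.

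If $d\neq d'$, then $P_n$ is transitive on $X_d\times X_{d'}$, because it is transitive on each factor and their sizes are coprime. So the covariances between $W_0$, $W_{d,\xi}$ and $W_{d',\xi'}$ are averages over all of $Y_0\times X_d\times X_{d'}$. They vanish, since $H_d$ has average zero over $X_d$ and $H_{d'}$ has average zero over $X_{d'}$. This gives (3).

Finally, deleting the last $\lfloor T^{1/4}\rfloor$ steps changes the rescaled paths by $o(1)$. Given the earlier steps, the image of $\beta_T$ is asymptotically uniform on $G$, or on its elements of one parity. Indeed a symmetric walk has period at most $2$, and the even braids form the only subgroup of index $2$ in $B_n$. So the image of $\beta_T$ is asymptotically independent of the paths. In particular, conditioning on the permutation does not change their limit, and (1) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

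There are finitely many $n$-cycles, so it suffices to show that $\hat\beta_T$ is universal with conditional probability tending to $1$.

\emph{The exponent sum has mean $\bar e\neq0$.} Passing to mirror images, assume $\bar e>0$. The coordinates of $\Theta_0$ add up to half the exponent sum, and they have equal averages over $Y_0$. By the ergodic theorem for the walk on $Y_0$, with probability tending to $1$ the winding path of $\beta_T$ lies in $\lambda U$, where $\lambda=T\bar e/(n(n-1))$. Now apply Lemma~\ref{lem:U}, Lemma~\ref{lem:nondeg} with $\psi$ the identity, and Theorem~\ref{thm:even}.

\emph{The measure $\nu$ is symmetric.} Fix $\mathcal D$ as in Proposition~\ref{prop:limit}. Let $\mathcal A_T$ be the event that, for some $d\in\mathcal D$ and $\xi\in X_d$, we have $\xi\beta_T=\xi$ and $\gamma^T_{d,\xi}\in U$. For large $T$, the closure of such a $\psi_\xi(\beta_T)$ is evenly twisted, by Lemma~\ref{lem:U} with $\lambda=\sqrt T/d$. There are finitely many pairs $(d,\xi)$, so by Lemma~\ref{lem:nondeg} this braid is also non-degenerate outside an event of probability $o(1)$. Theorem~\ref{thm:even} and Lemma~\ref{lem:psi} then show that $\hat\beta_T$ is universal.

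To estimate the probability of $\mathcal A_T$, pass to the limit and put
\[
Z_d=\#\{\xi\in X_d:\xi g=\xi,\ W_0+W_{d,\xi}\in U\},\qquad Z=\sum_{d\in\mathcal D}\frac{Z_d}d,\qquad S=\sum_{d\in\mathcal D}\frac1d.
\]
Since $U$ is open, $\liminf\PP(\mathcal A_T)\geq\PP(Z>0)$.

Let $W$ be a standard Brownian motion. For a continuous path $\gamma$ starting at $0$, put
\[
\varrho(\gamma)=\inf\big\{\PP(\gamma+\Sigma^{1/2}W\in U):C^{-1}I\leq\Sigma\leq CI\big\}.
\]
Each of these probabilities is positive, as Wiener measure has full support. By Fatou's lemma they are lower semicontinuous in $\Sigma$, which ranges over a compact set. Hence $\varrho(\gamma)>0$.

Now condition on $W_0$. The number $p_d=\PP(W_0+W_{d,\xi}\in U\mid W_0)$ does not depend on $\xi$, and $p_d\geq\varrho(W_0)$. If $g$ is uniform on a coset of the image of $P_n$, it fixes a given point with probability either $0$ or the reciprocal of the size of its $P_n$-orbit. The second case holds whenever $P_n$ is transitive. Applying this to $X_d$, to $X_d\times X_{d'}$ for $d\neq d'$, and to $X_d\times X_d$, we obtain from Propositions~\ref{prop:limit} and~\ref{prop:orbits} that
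\[
\EE[Z_d\mid W_0]=p_d,\qquad\EE[Z_dZ_{d'}\mid W_0]=p_dp_{d'},\qquad\EE[Z_d^2\mid W_0]\leq2^nn!\,d.
\]
So $Z$ has conditional mean at least $\varrho(W_0)S$ and conditional variance at most $2^nn!\,S$. Chebyshev's inequality gives
\[
\limsup_{T\to\infty}\PP(\hat\beta_T\text{ is not universal})\leq\PP(Z=0)\leq\EE\Big[\min\Big\{1,\frac{2^nn!}{\varrho(W_0)^2S}\Big\}\Big].
\]
By Dirichlet's theorem, the reciprocals of the primes congruent to $1$ modulo $n$ have infinite sum. So $S$ can be made arbitrarily large by enlarging $\mathcal D$, while the law of $\varrho(W_0)$ stays fixed. The right-hand side tends to $0$ by dominated convergence. \qed

\end{document}
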